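\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gO}{\operatorname{\mathbf{O}}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Br}{\operatorname{Br}}

\title[The skew Cauchy matrix and Hurwitz spaces]
{The corank of the skew Cauchy matrix and Hurwitz spaces of 3-cycles}
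\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x_1,\ldots,x_n$ be the roots of a separable polynomial in characteristic zero and let $Y$ be the skew-symmetric matrix with entries $1/(x_i-x_j)$.
Applying the Calogero--Moser duality we show that $Y$ can have corank $k$ if and only if $k\equiv n \bmod 2$ and $k^2\le n$, and that the polynomials of corank $k$ form a smooth $\Q$-rational variety of codimension $\binom{k}{2}$. We deduce that the Hurwitz spaces of genus zero covers with 3-cycle monodromy are rational over $\Q$ in every degree $n\ge 6$, thus extending Mestre's parametrization to even degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_n$ be the variety over $\Q$ of monic separable polynomials of degree $n$. Given $P\in U_n$ with roots $x_1,\ldots,x_n$, consider the matrix $Y(P)$ with zero diagonal and with entries $1/(x_i-x_j)$ for $i\neq j$. We call it the {\em skew Cauchy matrix}, and we write $D_{n,k}\subseteq U_n$ for the locus where its corank equals $k$. A vector $(r_i)$ belongs to the kernel of $Y(P)$ exactly when the function $\sum_i r_i/(t-x_i)$ has zero constant term at each $x_i$. For this reason the kernel governs several classical objects: covers of the line with odd ramification (Mestre~\cite{Me}, Serre~\cite{Se}), the theta characteristic of a rational curve with $n$ cusps (cf.\ Harris~\cite{Ha}), and minimal spheres with embedded planar ends (Bryant~\cite{Br}, Kusner--Schmitt~\cite{KS}).

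Sections~2--6 solve the problem of deciding which coranks occur and of describing the loci $D_{n,k}$.

Clearly $k\equiv n\bmod 2$, and a general polynomial has corank $0$ or $1$. The Brill--Noether theorem of Eisenbud--Harris~\cite{EH} for cuspidal curves forces $k^2\le n$. In the other direction, constructions of minimal surfaces supply polynomials of corank at least $2$ for all even $n\ge 4$ (see \cite{Br}, \cite{KS}) and of corank at least $3$ for all odd $n\ge 9$ (see Peng--Xiao~\cite{PX}, Heller~\cite{He}). The analogous loci of {\em smooth} spin curves have codimension at most $\binom{k}{2}$ by \cite{Ha}. In large genus this value is attained on some component (Farkas~\cite{Fa}, Benzo~\cite{Be}), but in general it is not attained on all of them.

The cuspidal case turns out to have a complete answer. According to Theorem~\ref{thm:main}, the two numerical conditions are sufficient, and $D_{n,k}$ is then smooth of codimension $\binom{k}{2}$, geometrically irreducible and rational over $\Q$. If $n>k^2$, its double cover given by the square root of the discriminant is rational too. For $k=0,1$ the last assertion is Noether's problem for the alternating group $A_n$. It has recently been solved over an arbitrary field in \cite{No}, and we claim no novelty for these two values of $k$.

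Section~7 is devoted to the Hurwitz space $\cH_n$ of degree $n$ covers of the line with $n-1$ branch points, each with a 3-cycle as local monodromy. It is irreducible by Fried~\cite{Fr} and Liu--Osserman~\cite{LO}. For odd $n$, Mestre~\cite{Me} showed that a general polynomial is a fiber of an essentially unique cover of this kind, so $\cH_n$ is unirational. For even $n$ a general polynomial is a fiber of no such cover. Here the construction breaks down and, as far as we know, even unirationality has remained open. We prove that

$\bullet$ The rational functions of degree $n\ge 3$ with only odd ramification indices form a $\Q$-rational variety of dimension $n+2$ (see Proposition~\ref{prop:odd}).

$\bullet$ For every $n\ge 6$, the space $\cH_n$ and its double cover parametrizing the associated $A_n$-covers are rational over $\Q$ (see Theorem~\ref{thm:hurwitz}).

$\bullet$ For every even $n\ge 6$ there are such covers over $\Q$ with Galois group $A_n$ over $\Q(T)$ (see Corollary~\ref{cor:even}).

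\noindent
We work in characteristic zero only, and we obtain nothing on covers of positive genus.

Our tool is the rank one commutator equation of Kazhdan--Kostant--Sternberg \cite{KKS}. The idea of exchanging the roles of the two matrices in this equation, and the role of partitions in its degenerate solutions, are taken from Wilson~\cite{Wi}. The symmetric solutions used here are the Calogero--Moser configurations with zero momenta, which were studied by Krichever--Zabrodin~\cite{KZ} in connection with the CKP hierarchy.

\section{Triples and Jordan blocks}

Let $V$ be a vector space of dimension $n$ with a nondegenerate symmetric bilinear form $b$. Unless another field is named, the base field $F$ is algebraically closed of characteristic zero. We write $S^*$ for the adjoint of an operator $S$, and $v\otimes v$ for the operator $w\mapsto b(v,w)v$.

\begin{dfn}
A {\em triple} on $V$ consists of operators $X=X^*$, $Y=-Y^*$ and a vector $v$ such that
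\begin{equation}\label{eq:cm}
[X,Y]=v\otimes v-1.
\end{equation}
Its {\em polynomial} is $\det(t-X)$ and its {\em corank} is $\dim\ker Y$. An isomorphism of triples is an isometry respecting $X$, $Y$ and $v$. A pair $(Y,v)$ is {\em admissible} if it extends to a triple.
\end{dfn}

For $P\in U_n$ the data $X=\operatorname{diag}(x_1,\ldots,x_n)$, $Y=Y(P)$, $v=(1,\ldots,1)$ form a triple on $F^n$ with the standard form. We call it the {\em standard triple} of $P$.

\begin{lemma}\label{lem:standard}
A triple with a separable polynomial $P$ is isomorphic to the standard triple of $P$.
\end{lemma}

\begin{proof}
Choose an orthonormal eigenbasis of $X$. The diagonal entries of \eqref{eq:cm} give $v_i^2=1$, so after changing signs of the basis vectors we have $v=(1,\ldots,1)$. The other entries give $(x_i-x_j)Y_{ij}=1$, and $Y_{ii}=0$ as $Y$ is skew-symmetric.
\end{proof}

\begin{lemma}\label{lem:rigid}
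In a triple, no nonzero subspace of $v^\perp$ is stable under $X$ and $Y$. In particular, a triple has no nontrivial automorphisms.
\end{lemma}

\begin{proof}
On such a subspace $[X,Y]=-1$, and a commutator has trace zero. If $g$ is an automorphism, then $\im(g-1)$ is a stable subspace of $v^\perp$.
\end{proof}

Let $\fz$ be the algebra of all operators commuting with a skew-adjoint operator $Y$. Denote by $\fz^+$ (resp.\ $\fz^-$) its subspace of self-adjoint (resp.\ skew-adjoint) elements. The next lemma holds over any field of characteristic zero.

\begin{lemma}\label{lem:adm}
(1) A pair $(Y,v)$ is admissible if and only if
\begin{equation}\label{eq:adm}
b(v,Sv)=\tr S\quad\text{ for all }S\in\fz .
\end{equation}
In this case the operators $X$ extending it to a triple form an affine space under $\fz^+$.

(2) Suppose that $V$ is an orthogonal sum of $Y$-stable subspaces $V_j$ on which $Y$ has pairwise disjoint spectra. Then taking diagonal blocks is a bijection between extensions of $(Y,v)$ and collections of extensions of its components on the $V_j$.
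\end{lemma}

\begin{proof}
(1) The image of $X\mapsto [X,Y]$ is the orthogonal complement of $\fz$ for the trace pairing. Hence, \eqref{eq:cm} has a solution if and only if \eqref{eq:adm} holds. If $X$ is a solution, so are $X^*$ and $\tfrac12(X+X^*)$.

(2) For $i\ne j$ the map $X_{ij}\mapsto X_{ij}Y_j-Y_iX_{ij}$ is bijective. So \eqref{eq:cm} determines the off-diagonal blocks, and $X_{ji}=X_{ij}^*$ by uniqueness.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $(Y,v)$ be admissible, let $V=\bigoplus_i M_i$ be a decomposition into Jordan blocks of $Y$ and let $v=\sum_i v_i$. Write $y$ for the nilpotent part of $Y$.

(1) For each $i$ there is $e_i<\dim M_i$ such that $v_i$ generates $y^{e_i}M_i$ as an $F[y]$-module, $b(v,y^{e_i+1}M_i)=0$ and $b(v,v_i)=\dim M_i$.

(2) Blocks with the same eigenvalue have different sizes.
\end{lemma}

\begin{proof}
Apply \eqref{eq:adm} to the projection onto $M_i$ followed by $y^j$. We get $b(v,v_i)=\dim M_i$ and $b(v,y^jv_i)=0$ for $j>0$, which gives (1).

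Suppose that $M_i\simeq M_j$ with $i\neq j$ and, say, $e_i\le e_j$. Then some $Y$-linear map $M_i\to M_j$ takes $v_i$ to $v_j$. Extending it by zero we obtain $S\in\fz$ with $\tr S=0$ and $b(v,Sv)=\dim M_j$, contrary to \eqref{eq:adm}.
\end{proof}

For $a\ge 0$ let $J_a=F[y]/(y^{2a+1})$ with the form
\[
b(y^r,y^s)=\begin{cases}(-1)^{r+a}(2a+1) & \text{ if } r+s=2a,\\ 0 & \text{ otherwise,}\end{cases}
\]
and with the skew-adjoint operator $Y$ of multiplication by $y$.

We use two standard facts \cite[Thms.~1.4 and 1.6]{Ja}. Skew-adjoint operators with the same Jordan form are conjugate under $\gO(V)$, and nilpotent blocks of a given even size occur in such an operator an even number of times.

\begin{corollary}\label{cor:nilp}
Let $(Y,v)$ be admissible with $\dim\ker Y=k$. Then the generalized kernel of $Y$ is an orthogonal sum of spaces $J_{a_1},\ldots,J_{a_k}$ with distinct $a_i$, and the component of $v$ in $J_{a_i}$ lies in $\pm y^{a_i}+y^{a_i+1}J_{a_i}$. In particular, $k^2\le n$.
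\end{corollary}

\begin{proof}
The decomposition follows from Lemma~\ref{lem:blocks}(2) and the two facts above. It gives $n\ge 1+3+\ldots+(2k-1)=k^2$.

Let the component $v_i\in J_a$ generate $y^eJ_a$. The orthogonal complement of $y^jJ_a$ in $J_a$ is $y^{2a+1-j}J_a$. So the two equalities of Lemma~\ref{lem:blocks}(1) give $e\ge a$ and $e\le a$, respectively. Now $b(v_i,v_i)=2a+1$ shows that the coefficient at $y^a$ is $\pm1$.
\end{proof}

\begin{dfn}
A triple of corank $k$ is {\em general} if the nilpotent blocks of $Y$ have sizes $1,3,\ldots,2k-1$ and all nonzero eigenvalues of $Y$ are simple.
\end{dfn}

\begin{lemma}\label{lem:dim}
The polynomials in $D_{n,k}$ whose standard triple is not general form a subset of dimension less than $n-\binom{k}{2}$.
\end{lemma}

\begin{proof}
Fix the numbers $a_i$ of Corollary~\ref{cor:nilp}, the number $s$ of pairs $\pm\mu$ of nonzero eigenvalues, and the sizes of the blocks for each pair. There are finitely many choices. Put $a=\sum_i a_i$ and $m=(n-2a-k)/2$, so that $a\ge\binom{k}{2}$ and $s\le m$. Both inequalities are equalities exactly for general triples.

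The skew-adjoint operators $Y$ of the chosen type form a variety of dimension $s+\dim\gO(V)-\dim\fz^-$. Fix one of them.

We first bound the dimension of the set of admissible vectors $v$. By Corollary~\ref{cor:nilp} the nilpotent blocks contribute at most $a$ parameters. The generalized eigenspaces $V_\mu$ and $V_{-\mu}$ are dual to each other, so the components of $v$ in them are a vector in $V_\mu$ and a linear form on $V_\mu$. By Lemma~\ref{lem:blocks}(1), on a block of size $l$ in $V_\mu$ they depend on $l-e$ and $e+1$ parameters, for some $e$, and satisfy one nontrivial equation. Such a block contributes at most $l$. In total we get at most $a+m$ parameters.

Next, $\dim\fz^+-\dim\fz^-$ is the trace of the involution $S\mapsto S^*$ on $\fz$. This involution interchanges the endomorphisms of $V_\mu$ and those of $V_{-\mu}$. It also interchanges the maps $J_{a_i}\to J_{a_j}$ and the maps $J_{a_j}\to J_{a_i}$. On the endomorphism ring $F[y]/(y^{2a_i+1})$ of $J_{a_i}$ it acts by $y\mapsto -y$, with trace $1$. Hence, $\dim\fz^+-\dim\fz^-=k$.

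By Lemma~\ref{lem:adm}(1) the triples of the chosen type form a variety of dimension at most $\dim\gO(V)+s+a+m+k$. The group $\gO(V)$ acts on it freely by Lemma~\ref{lem:rigid} and does not change the polynomial. So the polynomials form a set of dimension at most
\[
s+a+m+k=n-a-(m-s). \qedhere
\]
\end{proof}

\section{The transversality}

Let $\widetilde U_n\subset\A^n$ be the space of ordered $n$-tuples of distinct points, an \'etale cover of $U_n$. Let $\Sigma_k$ be the variety of skew-symmetric $n\times n$ matrices of corank $k$. If nonempty, $\Sigma_k$ is smooth of codimension $\binom{k}{2}$, and its normal space at $Y$ is the space of alternating forms on $\ker Y$. Dually, its conormal space consists of the skew-symmetric matrices $E$ with $YE=0$.

\begin{proposition}\label{prop:trans}
The map $(x_i)\mapsto \big(1/(x_i-x_j)\big)$ from $\widetilde U_n$ to the space of skew-symmetric matrices is transversal to every $\Sigma_k$. In particular, $D_{n,k}$ is either empty or smooth of pure codimension $\binom{k}{2}$ in $U_n$.
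\end{proposition}

\begin{proof}
Let $(X,Y,v)$ be the standard triple at a point $(x_i)$. Let $E$ be a conormal vector at $Y$ which vanishes on the image of the differential. This means that
\begin{equation}\tag{*}
E^t=-E,\qquad YE=EY=0,\qquad \sum_{j\neq i}\frac{E_{ij}}{(x_i-x_j)^2}=0\;\text{ for all }i.
\end{equation}
We have to show that $E=0$.

Define a symmetric matrix $S$ by $S_{ij}=E_{ij}/(x_i-x_j)$ for $i\ne j$ and $S_{ii}=-\sum_{j\ne i}S_{ij}$. Then $[X,S]=E$ and $Sv=0$. By the Jacobi identity,
\[
[X,[Y,S]]=[v\otimes v-1,S]+[Y,E]=0.
\]
So $[Y,S]$ is diagonal. Its $i$-th diagonal entry is twice the sum in (*). Hence, $S$ commutes with $Y$.

It follows that $(v\otimes v)Y^jS=0$ for all $j\ge 0$. Together with \eqref{eq:cm} this gives $[X,g(Y)]S=-g'(Y)S$ for each polynomial $g\in F[y]$. Therefore,
\begin{equation}\tag{**}
[X,g(Y)S]=-g'(Y)S+g(0)E .
\end{equation}
Let $g$ be the monic generator of the nonzero ideal of polynomials with $g(Y)S=0$. Multiplying (**) by $Y$ we see that $g$ divides $yg'$, so $g=y^N$. If $N>0$, then (**) shows that $g$ divides $g'$, which is impossible in characteristic zero. Thus $N=0$, i.e., $S=0$ and $E=[X,S]=0$.
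\end{proof}

\section{The nilpotent part}

Here we treat the extreme case $n=k^2$ and derive from it that the loci $D_{n,k}$ are nonempty. Set
\[
V_0=J_0\perp J_1\perp\ldots\perp J_{k-1},\qquad v_0=(1,y,\ldots,y^{k-1}),\qquad W=\bigoplus_{a<k} y^{a+1}J_a ,
\]
and let $Y_0$ be the multiplication by $y$. All these objects are defined over $\Q$, and $\dim V_0=k^2$.

\begin{lemma}\label{lem:unique}
The pair $(Y_0,v_0)$ is admissible, and every admissible pair $(Y_0,v)$ on $V_0$ is isomorphic to it. Its automorphism group $H\subseteq\gO(V_0)$ is unipotent.
\end{lemma}

\begin{proof}
It suffices to check \eqref{eq:adm} for $Y_0$-linear maps $S\colon J_c\to J_a$. For the identity of $J_a$ it reads $b(y^a,y^a)=2a+1$. If $c\neq a$, or if $S$ is a positive power of $y$, then $\tr S=0$ and $S(y^c)\in y^{a+1}J_a$. (For $c<a$ use that the image of $S$ lies in $y^{2a-2c}J_a$.) So $b(v_0,Sv_0)=0$ as well.

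Let $Z$ be the centralizer of $Y_0$ in $\gO(V_0)$. As the blocks have distinct sizes, the quotient of $\fz$ by its radical is $F^k$, and $S\mapsto S^*$ induces the identity on it. Hence, $Z$ is the semidirect product of the group $\{\pm1\}^k$ of sign changes on the blocks and a unipotent group $Z_u$ with Lie algebra $\fz^-$. The latter group is connected, so $Z_uv_0\subseteq v_0+W$ by Corollary~\ref{cor:nilp}. It follows that $H\subseteq Z_u$.

For $1\le a<k$ and $r\ge0$ let $S\colon J_{a-1}\to J_a$ be given by $1\mapsto y^{r+2}$. Then
\[
(S-S^*)v_0\in y^{a+1+r}+y^{a}J_{a-1},\quad\text{ where }y^{a+1+r}\in J_a.
\]
By induction on $a$ we obtain $\fz^-v_0=W$. So the orbit $Z_uv_0$ is open in $v_0+W$. Orbits of a unipotent group on an affine variety are closed \cite[Prop.~4.10]{Bo}, thus $Z_uv_0=v_0+W$. By Corollary~\ref{cor:nilp}, the group $Z$ is transitive on the admissible vectors.
\end{proof}

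Denote by $\cX$ the affine space over $\Q$ of all $X$ such that $(X,Y_0,v_0)$ is a triple.

\begin{lemma}\label{lem:sep}
Some $X\in\cX$ has $k^2$ distinct eigenvalues.
\end{lemma}

\begin{proof}
Choose $X\in\cX$ with the largest number of distinct eigenvalues and let $P$ be its characteristic polynomial. Put $R=(t-X)^{-1}$ and, for $u,w\in\ker Y_0$,
\[
s_u=b(v_0,Ru),\qquad f_{u,w}=b(u,Rw).
\]
We have $[R,Y_0]=R[X,Y_0]R$ and $b(u,[R,Y_0]w)=0$. So \eqref{eq:cm} gives
\begin{equation}\label{eq:exact}
s_us_w=b(u,R^2w)=-f_{u,w}' .
\end{equation}

\noindent
{Step 1.} The map $u\mapsto s_u$ is injective. Indeed, if $s_u=0$, then all the vectors $X^ju$ lie in $v_0^\perp$. By \eqref{eq:cm} and induction, $Y_0X^ju=jX^{j-1}u$. So their span is stable under $X$ and $Y_0$, and $u=0$ by Lemma~\ref{lem:rigid}.

\noindent
{Step 2.} Each pole of $s_u$ is a simple root of $P$. To see this, note that $u\otimes u\in\fz^+$, so $X+\lambda\, u\otimes u\in\cX$ for all $\lambda$. Write $f_{u,u}=g/h$ in lowest terms; then $h\mid P$ and $\deg g<\deg h$. The characteristic polynomial of $X+\lambda\, u\otimes u$ is
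\[
P\cdot(1-\lambda f_{u,u})=(P/h)(h-\lambda g).
\]
For general $\lambda$ the roots of $h-\lambda g$ are simple and differ from the roots of $P$. So the number of distinct eigenvalues equals $\deg h$ plus the number of distinct roots of $P/h$. Each root of $P$ contributes at least $1$ to this sum. A multiple root of $P$ which is also a root of $h$ contributes at least $2$, and by the choice of $X$ there are none. By \eqref{eq:exact}, the poles of $s_u$ are roots of $h$.

\noindent
{Step 3.} Let $x_1,\ldots,x_{n'}$ be all the poles of the functions $s_u$. By Step~2 they are simple. Since $s_u$ vanishes at infinity, we have $s_u=\sum_i r_i(u)/(t-x_i)$. Let $c_i(u)$ be the constant term of $s_u$ at $x_i$. Taking residues in \eqref{eq:exact} we obtain
\[
r_i(u)c_i(w)+r_i(w)c_i(u)=0\quad\text{ for all }u,w\in\ker Y_0 .
\]
As the linear form $r_i$ is nonzero, $c_i=0$. So the vectors $(r_i(u))$ lie in the kernel of the skew Cauchy matrix of $x_1,\ldots,x_{n'}$. By Step~1 this matrix has corank at least $k$, and Corollary~\ref{cor:nilp} gives $n'\ge k^2$.
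\end{proof}

\begin{proposition}\label{prop:exist}
If $k\equiv n\bmod 2$ and $k^2\le n$, then $D_{n,k}$ is nonempty.
\end{proposition}

\begin{proof}
We may take $F=\C$. The case $n=k^2$ follows from Lemmas~\ref{lem:sep} and~\ref{lem:standard} (for $k=0$ start with the empty set of points). It remains to pass from $n$ to $n+2$.

Add the points $\varepsilon^{-1}$ and $\varepsilon^{-1}-1$ to a tuple $x\in\widetilde U_n$. The skew Cauchy matrix of the resulting $n+2$ points extends holomorphically in $(x,\varepsilon)$ to $\varepsilon=0$. There it is the direct sum of the matrix of $x$ and an invertible $2\times2$ block.

Let $x^0$ have corank $k$. By Proposition~\ref{prop:trans}, already the restriction of our family to $\varepsilon=0$ is transversal to $\Sigma_k$ at $x^0$. By the implicit function theorem, for every small $\varepsilon\neq0$ there is $x$ near $x^0$ such that the matrix at $(x,\varepsilon)$ has corank $k$.
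\end{proof}

\section{The parametrization}

Let $D_{n,k}^+$ be the \'etale double cover of $D_{n,k}$ given by $z^2=\disc(P)$. We are ready to state the main theorem.

\begin{theorem}\label{thm:main}
The variety $D_{n,k}$ is nonempty if and only if $k\equiv n\bmod 2$ and $k^2\le n$. In this case it is smooth of codimension $\binom{k}{2}$ in $U_n$, geometrically irreducible and rational over $\Q$. If, moreover, $n>k^2$, then $D_{n,k}^+$ is rational over $\Q$.
\end{theorem}

\begin{proof}
The criterion, the smoothness and the codimension are given by Corollary~\ref{cor:nilp} and Propositions~\ref{prop:trans} and~\ref{prop:exist}. Put $m=(n-k^2)/2$.

\noindent
{Step 1.} Consider triples on a plane with $Y^2=c\neq0$. Here $\fz$ is spanned by $1$ and $Y$, so \eqref{eq:adm} says that $b(v,v)=2$. Then $v,Yv$ is an orthogonal basis with Gram matrix $\operatorname{diag}(2,-2c)$. Hence, the pair $(Y,v)$ is determined by $c$ up to a unique isomorphism. As $\fz^+$ consists of scalars, the triple is determined by $c$ and $p=\tr X$, and any $p$ occurs.

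\noindent
{Step 2.} Take $X_0\in\cX$, distinct nonzero $c_1,\ldots,c_m$ and arbitrary $p_1,\ldots,p_m$. Let $V=V_0\perp V_1\perp\ldots\perp V_m$, where $V_j$ is the plane attached to $(c_j,p_j)$. By Lemma~\ref{lem:adm}(2) there is a unique triple on $V$ with these components. It is general of corank $k$. In the monomial basis of $V_0$ and the bases of Step~1, its entries are regular functions of $(X_0,c,p)$ defined over $\Q$.

Conversely, decompose a general triple of corank $k$ into the generalized eigenspaces of the self-adjoint operator $Y^2$. By Corollary~\ref{cor:nilp}, Lemma~\ref{lem:unique} and Step~1 it is isomorphic to one of the triples just constructed. An isomorphism respects this decomposition. So two of our triples are isomorphic if and only if their parameters lie in one orbit of $H\times S_m$, where $H$ conjugates $X_0$ and $S_m$ permutes the pairs $(c_j,p_j)$.

\noindent
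{Step 3.} Let $T\subseteq\cX\times\A^{2m}$ be the open set of parameters for which the polynomial of the triple is separable, and let $\phi\colon T\to D_{n,k}$ be the resulting morphism. Every component of $D_{n,k}$ has dimension $n-\binom{k}{2}$. So, by Lemma~\ref{lem:dim}, the image of $\phi$ is dense, and $D_{n,k}$ is geometrically irreducible.

By Lemma~\ref{lem:standard} and Step~2, the nonempty geometric fibers of $\phi$ are the orbits of $H\times S_m$. In characteristic zero this implies (see \cite[Lemma~2.1]{PV}) that
\begin{equation}\label{eq:field}
\Q(D_{n,k})=\Q(T)^{H\times S_m}=\Q(\cX)^H(\sigma_1,\ldots,\sigma_m,\tau_0,\ldots,\tau_{m-1}),
\end{equation}
where $\sigma_i$ are the elementary symmetric functions of the $c_j$, and $\tau_i=\sum_j p_jc_j^i$.

The unipotent group $H$ acts on $\cX$ by affine transformations. They are triangular in suitable coordinates over $\Q$, and $H(\Q)$ is dense in $H$. By Miyata's lemma \cite{Mi}, if a group $\Gamma$ acts on a polynomial ring $L[x]$ preserving the field $L$, then $L(x)^\Gamma$ is either $L^\Gamma$ or a simple transcendental extension of it. Applying this to one coordinate at a time, we see that $\Q(\cX)^H$ is purely transcendental over $\Q$. Hence, so is the field~\eqref{eq:field}.

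\noindent
{Step 4.} In the standard triple of $P$ we have $b(v,X^jv)=\sum_i x_i^j$. So the Gram determinant of $v,Xv,\ldots,X^{n-1}v$ is $\disc(P)$. Let $\Delta$ be the determinant of these vectors in the basis of Step~2. Then
\begin{equation}\label{eq:disc}
\disc(P)=\delta_k\,(-4)^m\,\sigma_m\,\Delta^2 ,
\end{equation}
where $\delta_k\in\Q^\times$ is the Gram determinant of $V_0$. Elements of $H$ and permutations of the planes have determinant $1$, so $\Delta\in\Q(D_{n,k})$. If $m\ge1$, then $\Q(D_{n,k}^+)$ is obtained from \eqref{eq:field} by replacing the free generator $\sigma_m$ with a square root of $(-1)^m\delta_k\sigma_m$.
\end{proof}

\begin{remark}\label{rem:square}
The space $J_a$ is the sum of $\langle 2a+1\rangle$ and $a$ hyperbolic planes. Hence, $\delta_k=\prod_{a<k}(-1)^a(2a+1)$ modulo squares. For $n=k^2$ formula \eqref{eq:disc} shows that $D_{n,k}^+$ is geometrically reducible, so the assumption $n>k^2$ cannot be dropped. For instance, $D_{4,2}$ is the variety of equianharmonic quartics, whose discriminants are $-3$ times a square.
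\end{remark}

\section{Theta characteristics and real roots}

Let $C_P$ be the curve of arithmetic genus $n$ obtained from $\PP^1$ by creating an ordinary cusp at each root of $P$. Its generalized Jacobian is a vector group, so it carries a unique line bundle $\theta$ with $\theta^{\otimes2}\simeq\omega_{C_P}$.

\begin{corollary}
A rational curve with $n$ ordinary cusps and $h^0(\theta)=k$ exists if and only if $k\equiv n\bmod 2$ and $k^2\le n$. The corresponding polynomials $P$ form a smooth irreducible rational subvariety of codimension $\binom{k}{2}$ in $U_n$.
\end{corollary}

\begin{proof}
The local ring of $C_P$ at $x_i$ consists of the functions regular at $x_i$ whose derivative vanishes there, and $\omega_{C_P}$ is generated at $x_i$ by $dt/(t-x_i)^2$. So $\theta$ is generated at $x_i$ by $\sqrt{dt}/(t-x_i)$. Its global sections are the expressions $s\sqrt{dt}$, where $s=\sum_i r_i/(t-x_i)$ has zero constant term at each $x_i$. Thus $H^0(C_P,\theta)=\ker Y(P)$, and Theorem~\ref{thm:main} applies.
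\end{proof}

\begin{corollary}
A real polynomial in $D_{n,k}$ has at least $k(k-1)$ non-real roots.
\end{corollary}

\begin{proof}
The standard triple descends to the space $\R[t]/(P)$ with its trace form. The Witt index of this form is the number of pairs of conjugate non-real roots. The subspace $\sum_j(\ker Y^j\cap\im Y^j)$ is defined over $\R$. In the notation of Corollary~\ref{cor:nilp} it equals $\bigoplus_i y^{a_i+1}J_{a_i}$. So it is totally isotropic of dimension $\sum_i a_i\ge\binom{k}{2}$.
\end{proof}

\section{Odd covers}

In this last section $n\ge 3$. We set $k=1$ if $n$ is odd and $k=2$ if $n$ is even, and we abbreviate $D=D_{n,k}$, $D^+=D_{n,k}^+$.

\subsection{Rational functions}
Let $\cO_n$ be the variety over $\Q$, with its reduced structure, of maps $f\colon\PP^1\to\PP^1$ of degree $n$ all of whose ramification indices are odd. The group $G=\gPGL_2\times\gPGL_2$ acts on it by changing the coordinates on the source and on the target.

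\begin{proposition}\label{prop:odd}
The variety $\cO_n$ is geometrically irreducible of dimension $n+2$ and rational over $\Q$. Its general member has $n-1$ branch points in general position, each with a 3-cycle as local monodromy.
\end{proposition}

\begin{proof}
As $G$ is connected, every component of $\cO_n$ meets the open set $\cO_n^\circ$ of functions with $n$ simple finite poles $x_1,\ldots,x_n$. A function with such poles has odd ramification if and only if $-f'$ is the square of a function $\sum_i r_i/(t-x_i)$ with all $r_i\ne0$. The residue of this square at $x_i$ is $2r_i(Yr)_i$. So $\cO_n^\circ$ consists of the functions
\[
f=a+\sum_i \frac{r_i^2}{t-x_i},\qquad r\in\ker Y(P),\quad r_1\cdots r_n\neq0 .
\]
Since $\sum_i r_i(Yr)_i=0$ identically, the condition $Yr=0$ amounts to $n-1$ equations on the $2n+1$ variables $(x,r,a)$. Hence, each component of $\cO_n^\circ$ has dimension at least $n+2$. The part lying over $D_{n,l}$ has dimension at most $n-\binom{l}{2}+l+1$, which is less than $n+2$ for $l\ge3$. So the part over $D$ is dense in $\cO_n^\circ$.

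We check that it is nonempty. Suppose that $r_i=0$ on the whole kernel of $Y(P)$, $P\in D$. Then the points other than $x_i$ have corank at least $k$, hence at least $k+1$ by parity. By Theorem~\ref{thm:main} such $P$ form a set of dimension at most $n-\binom{k+1}{2}<\dim D$.

The functions $s=\sum_i r_i/(t-x_i)$ with $r\in\ker Y(P)$ form a vector bundle $N$ of rank $k$ on $D$, defined over $\Q$. A member $f$ of $\cO_n^\circ$ over $D$ determines, and is determined by, the polynomial $P$, the value $f(\infty)$ and the derivative $f'$. The latter is a general point of the Veronese cone $\{\lambda s^2\}$ over $\PP(N)$. This cone is rational of dimension $k$ over $\Q(D)$. So $\cO_n$ is geometrically irreducible and birational to $D\times\A^{k+1}$, which is rational of dimension $n+2$.

Up to a change of coordinate on the source, there are finitely many covers of degree $n$ with given branch points. So the branch points of a general $f$ depend on $n-1$ parameters. Each of them contributes at least $2$ to the total ramification $2n-2$, and the last assertion follows.
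\end{proof}

A transitive group generated by 3-cycles is the alternating group. So a general $f=Q/P\in\cO_n(L)$, over a field $L\supseteq\Q$, has geometric monodromy group $A_n$. The discriminant of $Q-TP$ with respect to $t$ is then a square in $\bar L[T]$, and its leading coefficient is $\disc(P)$. Hence,
\begin{equation}\label{eq:const}
\disc_t(Q-TP)\in \disc(P)\cdot L(T)^{\times2}.
\end{equation}

\begin{corollary}\label{cor:even}
For every even $n\ge 6$ there are $P,Q\in\Q[t]$ such that $Q/P$ has degree $n$, all its nontrivial inertia groups are generated by 3-cycles, and $Q-TP$ has Galois group $A_n$ over $\Q(T)$ and over $\bar\Q(T)$. Such functions are Zariski dense in $\cO_n$.
\end{corollary}

\begin{proof}
The double cover $z^2=\disc(P)$ of $\cO_n^\circ$ is birational to $D^+\times\A^3$. By Theorem~\ref{thm:main} its rational points are dense. Now apply \eqref{eq:const}.
\end{proof}

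\subsection{Hurwitz spaces}
By Proposition~\ref{prop:odd}, the function field of the Hurwitz space $\cH_n$ is the field of invariants of the first factor of $G$ in $\Q(\cO_n)$. The discriminant of the generic cover is a constant modulo squares. Its square root defines a double cover $\cH_n^+$ of $\cH_n$. In the terminology of \cite{Fr}, $\cH_n$ and $\cH_n^+$ are the {\em absolute} and the {\em inner} Hurwitz spaces.

\begin{theorem}\label{thm:hurwitz}
For every $n\ge 6$ the varieties $\cH_n$ and $\cH_n^+$ are rational over $\Q$. If $n$ is even, they are birational to $D_{n,2}$ and $D_{n,2}^+$, respectively.
\end{theorem}

\begin{proof}
Let $B\subset\gPGL_2$ be the group of affine transformations. Recall that $B$ is a rational variety and that every $B$-torsor over a field is trivial. Put
\[
L=\Q(\cO_n),\qquad K=L^{G},\qquad M=L^{B\times B}.
\]
Below $u_1,u_2$ denote independent variables.

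\noindent
{Step 1.} The group $G$ acts generically freely on $\cO_n$. Indeed, $n-1\ge5$ general points of the target line have no symmetries, and a cover with monodromy group $A_n$ has no deck transformations. So the generic orbit is a product $E_1\times E_2$ of two $\gPGL_2$-torsors over $K$. The conics $C_i=E_i/B$ come with a cover $C_1\to C_2$ over $K$, which becomes the generic function $f$ over $L$.

Since the cover has degree $n$, we have $[C_2]=n[C_1]$ in $\Br(K)$. If $n$ is even, the ramification points form a divisor of odd degree $n-1$ on $C_1$, so both conics are split. Thus $C_1\simeq C_2$ for every $n$, and $C_1\times C_2$ is birational to $C_2\times\PP^1$. We obtain isomorphisms over $K$
\begin{equation}\label{eq:HM}
\Q(\cH_n)=K(E_2)\simeq K(C_2)(u_1,u_2)\simeq K(C_1\times C_2)(u_2)=M(u_2).
\end{equation}

\noindent
{Step 2.} The copy of $B$ acting on the target shifts $f(\infty)$ and rescales $f'$. So its field of invariants in $L$ is $\Q(\PP(N))$. The copy acting on the source acts on $D$ and, linearly, on $N$.

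The polynomials whose roots admit a nontrivial affine symmetry form a set of dimension at most $n/2+1<\dim D$. So $B$ acts generically freely on $D$, and $N$ descends to the generic point of the quotient. Setting $K_0=\Q(D)^B$ we get $M=K_0$ for odd $n$ and $M\simeq K_0(u_1)$ for even $n$. Hence, over $K_0$,
\begin{equation}\label{eq:MD}
M(u_2)\simeq\begin{cases}\Q(D) & \text{ if } n\text{ is even},\\ \Q(D)^{\mathbb{G}_a} & \text{ if } n\text{ is odd},\end{cases}
\end{equation}
where $\mathbb{G}_a\subset B$ is the subgroup of translations.

\noindent
{Step 3.} The discriminant of $C_1\to C_2$ is represented by some $d\in K^\times$, and $\Q(\cH_n^+)=\Q(\cH_n)(\sqrt d)$. The function $\disc(P)$ is $B$-semi-invariant of even weight $n(n-1)$. As the generic $B$-torsor is trivial, $\Q(D)$ contains a nonzero semi-invariant of weight $1$. So $\disc(P)$ equals some $d_0\in K_0^\times$ up to a square.

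By \eqref{eq:const}, $d/d_0$ is a square in $L$. Since $L$ is purely transcendental over $M$, it is a square in $M$. Therefore, \eqref{eq:HM} and \eqref{eq:MD} identify $\Q(\cH_n^+)$ with $\Q(D^+)$ for even $n$ and with $\Q(D^+)^{\mathbb{G}_a}$ for odd $n$.

For even $n$ the result now follows from Theorem~\ref{thm:main}. For odd $n$ we have $\cX=\A^1$ and $H=1$. A translation replaces $X$ by $X+\lambda$, so it fixes the $c_j$ and shifts the coordinate $X_0$ by $\lambda$. Hence, the fields of $\mathbb{G}_a$-invariants are the function fields of the slices $X_0=0$. They are purely transcendental by \eqref{eq:field} and \eqref{eq:disc}.
\end{proof}

\begin{remark}
For even $n\ge6$, Step~1 shows that the reduced Hurwitz space, whose function field is $K$, becomes rational after multiplication by $\A^3$. We do not know whether it is rational itself.
\end{remark}

\end{document}
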